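\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\lm}{\lambda}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\gen}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Axial algebras of Monster type for all values of the parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every admissible pair $(\al,\bt)$ in a field of characteristic other than $2$, we construct connected primitive axial algebras of Monster type $(\al,\bt)$ that have arbitrarily large dimension and are not of Jordan type. For $\al$ and $\bt$ algebraically independent over $\Q$, we show that these algebras are simple, and we classify the connected algebras in which every axis lies in at most one pair of type $3C(\al)$ or triple of type $3A$. Finally, for every $(\al,\bt)$ and every real $s\geq 1$, we obtain a $4$-generated algebra of Gelfand--Kirillov dimension $s$ with a closed set of twelve axes. This answers a question of Kaygorodov.
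\end{abstract}

\maketitle

\noindent keywords: axial algebras, Monster type, Matsuo algebras, $3$-transposition groups, Gelfand--Kirillov dimension.

\section{Introduction}

An axial algebra of Monster type $(\al,\bt)$ is a commutative algebra generated by idempotents, the \emph{axes}, whose eigenspaces multiply like those of the $2A$-axes of the Griess algebra, with $\al$ and $\bt$ in place of $\frac14$ and $\frac1{32}$. The class was defined by Rehren~\cite{R}, following Ivanov's Majorana algebras and the work of Hall, Rehren and Shpectorov~\cite{HRS}. Every axis gives rise to an automorphism, its Miyamoto involution, and we call an algebra \emph{connected} if the group these generate is transitive on the axes. See~\cite{MS} for a survey and~\cite{GS} for a list of open problems.

The $2$-generated algebras are by now understood~\cite{R,FMS,FMMT,MM}. With more generators, few examples are known away from $(\frac14,\frac1{32})$. Leaving aside the algebras of Jordan type, where one of the eigenvalues $\al$, $\bt$ does not occur, the connected families of unbounded dimension that we could find in the literature lie at that point, on the line $\al=2\bt$ (double axes~\cite{double}), or on the line $\bt=\frac12$ (split spin factors~\cite{split}, the Highwater algebra~\cite{HW} and their relatives).

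The test case is the \emph{generic} one, where the ground field is $\K:=\Q(\al,\bt)$ with $\al$ and $\bt$ indeterminates. Franchi, Mainardis and Shpectorov~\cite{FMS} proved that two distinct axes of a generic algebra generate $2B$, $3C(\al)$, $3C(\bt)$ or the $4$-dimensional algebra $3A$, so that the Miyamoto group is a group of $3$-transpositions. This leaves open whether there are large connected generic algebras other than Matsuo algebras and, more generally, which pairs $(\al,\bt)$ carry large connected algebras that are not of Jordan type. We show that all pairs do.

\begin{theorem}\label{main}
Let $\F$ be a field of characteristic other than $2$, let $\al$ and $\bt$ be distinct elements of $\F\setminus\{0,1\}$, and let $\Phi$ be an irreducible simply laced root system of rank $n\geq2$ with $N$ positive roots. Let $m=2$, or let $m=3$ and $\al\neq\frac12$. Then there is a connected primitive $(n+1)$-generated axial algebra $V_m(\Phi)$ of Monster type $(\al,\bt)$ over $\F$, of dimension $(m+1)N$, with $mN$ axes, each having both $\al$ and $\bt$ as eigenvalues. Moreover,
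\begin{enumerate}
\item in the generic case $V_m(\Phi)$ is simple;
\item if $\al\neq2$, then $V_2(\Phi)$ has a simple quotient of dimension at least $n/2$ in which both eigenvalues still occur.
\end{enumerate}
\end{theorem}

Our specialisation step adapts that of~\cite{FMS}. There the projections $\lm_a(v)$ onto an axis are treated as unknowns, the fusion law is used to express all products through them, and the computation is carried out once, over a ring that specialises to every field. Our construction uses a map $E$ that resembles the scalar projection but has values in an associative algebra. In Sections~\ref{fibred} and~\ref{construction} we substitute a small axial algebra for each basis vector of a Matsuo algebra and write the product in terms of $E$. In Section~\ref{local} we choose the small algebras and specialise the parameters.

In Section~\ref{generic} we prove a converse. In a generic algebra, call a set of axes \emph{exceptional} if it is a pair generating $3C(\al)$, or a triple $\{a,b,b^{\t\relax}\}$ formed by two axes $a,b$ generating $3A$ and the image of $b$ under the Miyamoto involution of $a$. Fibred axets of type $m$ and the algebras $V_m(X)$ are defined in Sections~\ref{fibred} and~\ref{local}; the $V_1(X)$ are the Matsuo algebras with parameter $\bt$.

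\begin{theorem}\label{class}
The connected primitive axial algebras of Monster type $(\al,\bt)$ over $\K$ in which every axis lies in at most one exceptional set are precisely the algebras $V_m(X)$, where $m\in\{1,2,3\}$ and $X$ is a connected fibred axet of type $m$. They are all simple.
\end{theorem}

\begin{cor}\label{no3A}
Let $V$ be a connected primitive axial algebra of Monster type $(\al,\bt)$ over $\K$ with set of axes $X$. Suppose that no two axes generate $3A$, and that no three distinct Miyamoto involutions $\tau_x$ move exactly the same axes. Then $V\cong V_1(X)$ or $V\cong V_2(X)$.
\end{cor}

We do not classify all generic algebras. Indeed, in Section~\ref{growth} we show that, once each axis lies in two exceptional sets, the axes and the subalgebras generated by pairs of them no longer determine the algebra, or even bound its dimension.

\begin{theorem}\label{GK}
Let $\F$, $\al$ and $\bt$ be as in Theorem~\ref{main}, and let $1\leq s\leq\infty$. There is a connected primitive $4$-generated axial algebra of Monster type $(\al,\bt)$ over $\F$ that has a closed generating set of twelve axes and Gelfand--Kirillov dimension $s$.
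\end{theorem}

No associative or Jordan algebra has Gelfand--Kirillov dimension strictly between $1$ and $2$, by theorems of Bergman and of Mart\'inez and Zelmanov. Kaygorodov asked whether an axial algebra can~\cite[Section~3.4]{GS}. Theorem~\ref{GK} answers this for every Monster type fusion law. It also shows that the bound $8$ of~\cite[Theorem~1.1]{FMS} on the dimension of $2$-generated algebras has no analogue for four generators, whatever the parameters.

The smallest of our algebras have precedents at $(\frac14,\frac1{32})$. There $V_2(A_2)$ is the $9$-dimensional algebra of shape $(2A,3C)$ of~\cite{IPSS}, and algebras on the nine axes of $V_3(A_2)$ were studied by computer in~\cite{expansion}. The use of root systems goes back to Dong, Li, Mason and Norton~\cite{DLMN}; see also~\cite{CL}. None of our proofs needs a computer, apart from the quoted Theorem~\ref{twogen}.

\section{Primitive axial algebras}\label{prelim}

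Let $V$ be a commutative algebra, let $a\in V$ be a nonzero idempotent, and write $V^a_\mu$ for the $\mu$-eigenspace of $\ad_a$. We call $a$ a \emph{primitive axis} if $V=V_1^a\oplus V_0^a\oplus V_\al^a\oplus V_\bt^a$, if $V_1^a$ is spanned by $a$, and if
\[
V_0^aV_\mu^a\subseteq V_\mu^a\ \ (\mu=0,\al,\bt),\quad
V_\al^aV_\al^a\subseteq V_1^a+V_0^a,\quad
V_\al^aV_\bt^a\subseteq V_\bt^a,\quad
V_\bt^aV_\bt^a\subseteq V_1^a+V_0^a+V_\al^a.
\]
The component of $v$ in $V_1^a$ is denoted by $\lm_a(v)a$. The \emph{Miyamoto involution} $\tau_a$ is the automorphism that negates $V_\bt^a$ and fixes the other eigenspaces. It is a polynomial in $\ad_a$, so it preserves every ideal and every subalgebra containing $a$. The fusion law gives Seress' identity
\begin{equation}\label{seress}
u(av)=a(uv)\qquad(u\in V_0^a,\ v\in V).
\end{equation}
An axial algebra comes with a generating set $X$ of primitive axes. We always take $X$ \emph{closed}, that is, invariant under $\langle\tau_x\mid x\in X\rangle$, and we refer to its elements as the axes of the algebra.

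The algebra $2B$ is spanned by two idempotents with product zero. The algebra $3C(\eta)$ has a basis of idempotents $a_0,a_1,a_2$ with $a_ia_j=\frac\eta2(a_i+a_j-a_k)$, where $\{i,j,k\}=\{0,1,2\}$. For $\al\neq\frac12$, Rehren's algebra $3A$ has a basis $a_0,a_1,a_2,z$ with $a_i^2=a_i$ and
\begin{equation}\label{3A}
a_ia_j=\tfrac{\al+\bt}2(a_i+a_j)+\tfrac{\al-\bt}2a_k+z,\qquad a_iz=\kappa a_i,\qquad z^2=\kappa z,
\end{equation}
where
\[
\kappa:=-\frac{\al(3\al^2+3\al\bt-\bt-1)}{4(2\al-1)}.
\]
The eigenvectors of $\ad_{a_0}$ for $0$, $\al$ and $\bt$ are, respectively,
\[
z-\kappa a_0,\qquad a_1+a_2+\tfrac2\al z+\tfrac{\al+\bt-1}{2(2\al-1)}a_0,\qquad a_1-a_2,
\]
and $\lm_{a_0}(a_1)=\nu:=(3\al^2+3\al\bt-\al-2\bt)/(4(2\al-1))$.

\begin{theorem}[{\cite[Theorem~1.3 and Section~9]{FMS}}]\label{twogen}
Over $\K$, two distinct primitive axes generate $2B$, $3C(\al)$, $3C(\bt)$ or $3A$, and in the last three cases they may be taken as $a_0$ and $a_1$. The last three algebras are simple.
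\end{theorem}

Thus, for distinct primitive axes $a$ and $b$ over $\K$, either $b^{\tau_a}=b$ and $a^{\tau_b}=a$, or $b^{\tau_a}=a^{\tau_b}=a_2$. The second alternative holds exactly for $3C(\bt)$ and $3A$. In that case we call $a$ and $b$ \emph{collinear} and $\{a,b,b^{\tau_a}\}$ a \emph{line}. A line is determined by any two of its elements.

The next lemma is the specialisation principle of~\cite[Sections~2 and~3]{FMS}.

\begin{lemma}\label{special}
Let $R$ be a subring of $\K$ containing $\al$ and $\bt$, in which $2$ and the differences of $0,1,\al,\bt$ are units. Let $V$ be a commutative $\K$-algebra with a basis $\mathcal B$ whose structure constants lie in $R$. Suppose that $a\in\mathcal B$ is a primitive axis and that $\tau_a$ permutes $\mathcal B$. Then, for every homomorphism from $R$ to a field $\F$, the element $a$ is a primitive axis of $\F\otimes_RR\mathcal B$, and its Miyamoto involution induces the same permutation of $\mathcal B$.
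\end{lemma}
\begin{proof}
The projections onto the eigenspaces are polynomials in $\ad_a$ with coefficients in $R$. Hence $R\mathcal B$ is the direct sum of its intersections with the eigenspaces. These obey the fusion law, and $R\mathcal B\cap\K a=Ra$. All of this survives the tensor product.
\end{proof}

\section{Fibred axets}\label{fibred}

Following~\cite{axet}, we consider a set $X$ with permutations $\tau_x$, for $x\in X$, such that $\tau_x^2=1$, $x^{\tau_x}=x$, and $\tau_{x^g}=g^{-1}\tau_xg$ for all $g$ in $G:=\langle\tau_x\mid x\in X\rangle$. We call $X$ \emph{connected} if $G$ is transitive.

We say that $X$ is a \emph{fibred axet} if it carries a $G$-invariant partition into \emph{blocks} such that any two distinct blocks $p$ and $q$ satisfy one of the following:
\begin{enumerate}
\item[$p\perp q$:] $y^{\tau_x}=y$ and $x^{\tau_y}=x$ for all $x\in p$, $y\in q$;
\item[$p\sim q$:] there is a third block $p\wedge q$ such that $y^{\tau_x}=x^{\tau_y}\in p\wedge q$ for all $x\in p$, $y\in q$.
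\end{enumerate}
In the second case we write $x\wedge y:=y^{\tau_x}$ and call $\{p,q,p\wedge q\}$ a \emph{line of blocks}. Any two blocks of such a line determine the third. For $x\in p$, the map $\tau_x$ fixes $p$ and the blocks $q\perp p$, and swaps $q$ with $p\wedge q$ whenever $q\sim p$.

For $m\in\{1,2,3\}$, a fibred axet has \emph{type $m$} if its blocks have size $m$ and, when $m=3$, each $\tau_x$ swaps the other two elements of the block of $x$. Type $1$ gives the Fischer spaces. Types $2$ and $3$ arise from the two equivalence relations on a class of $3$-transpositions studied by Cuypers and Hall~\cite{CH}.

Fix a block $p$. For $q\neq p$, let $\epsilon(q)$ be $1$ if $q\sim p$ and $0$ otherwise. For distinct blocks $q,q'\neq p$ that do not form a line with $p$, set
\[
n(q,q'):=\begin{cases}\epsilon(q)+\epsilon(q')-\epsilon(q\wedge q')&\text{if }q\sim q',\\0&\text{if }q\perp q'.\end{cases}
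\]

\begin{lemma}\label{count}
With the above notation,
\begin{enumerate}
\item if $q'\perp p$, then $n(q,q')=0$;
\item if $q$ and $q'$ lie on distinct lines through $p$, then $n(q,q')+n(q,p\wedge q')=2$.
\end{enumerate}
\end{lemma}
\begin{proof}
An element of $G$ that fixes two blocks of a line fixes the third. So a block outside a line is in the relation $\sim$ with $0$, $2$ or $3$ of its blocks, which gives (1).

For (2), put $q'':=p\wedge q'$. Since $q\sim p$, we may assume by symmetry that $q\sim q'$. For $y\in q'$, the map $\tau_y$ sends the pair $(q,q'')$ to $(q\wedge q',p)$. If $q\perp q''$, it follows that $n(q,q')=2$ and $n(q,q'')=0$. If $q\sim q''$, then $n(q,q')=1$, and likewise $n(q,q'')=1$.
\end{proof}

Let $\Phi$ be as in Theorem~\ref{main}, with roots of square length $2$, and let $T$ be an abelian group. Let $X(\Phi,T)$ be the set of pairs $(\gamma,t)\in\Phi\times T$, with $(\gamma,t)$ and $(-\gamma,-t)$ identified, and define
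\[
(\delta,t)^{\tau_{(\gamma,s)}}:=(\delta,t)-\langle\delta,\gamma\rangle(\gamma,s).
\]
Take as blocks the sets $\{\gamma\}\times T$, for $\gamma$ a positive root, and identify each of them with $T$.

\begin{lemma}\label{roots}
$X(\Phi,T)$ is a connected fibred axet. Elements of $G$ map blocks to blocks by maps of the form $t\mapsto\pm t+s$, and $\tau_{(\gamma,s)}$ acts on its own block by $t\mapsto2s-t$. If $T$ is generated by $k$ elements, then some $n+k$ elements of $X(\Phi,T)$ lie in no proper closed subset.
\end{lemma}
\begin{proof}
The maps $\tau_x$ are induced by reflections of $\Z\Phi\oplus T$ that preserve the inner product of the first components. This gives $\tau_{x^g}=g^{-1}\tau_xg$. Orthogonal roots give $p\perp q$, while $\langle\delta,\gamma\rangle=-1$ gives $(\gamma,s)\wedge(\delta,t)=(\gamma+\delta,s+t)$. The statements about blocks are immediate. Elements $x,y$ of blocks $p\sim q$ are swapped by $\tau_{x\wedge y}$, so $G$ is transitive.

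Take the elements $(\gamma,0)$ with $\gamma$ simple, and $(\gamma_1,t_i)$ with $\gamma_1$ a fixed root and $t_1,\dots,t_k$ generating $T$. Their closure is invariant under the Weyl group, so it consists of the pairs $(\gamma,t)$ with $t$ in a fixed subset $T'=-T'$ of $T$. By the formula for $\wedge$, the set $T'$ is closed under addition, whence $T'=T$.
\end{proof}

\section{Axial algebras on fibred axets}\label{construction}

In this section the ground field is $\K$.

\subsection{Local algebras}
Let $D$ be an algebra generated by a finite set $X_0$ of linearly independent primitive axes. Let $\Gamma$ be a group of automorphisms of $D$ that permutes $X_0$ transitively and contains $\tau_a$ for all $a\in X_0$. Denote by $C$ the subalgebra of $\Gamma$-fixed elements and by $\omega\in C$ the average of $X_0$. We call $D$ a \emph{local algebra} if
\begin{enumerate}
\item[L1] $D=\langle X_0\rangle+C$;
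\item[L2] $C$ is associative, $D$ has an identity element $1$, and $\omega$ is invertible in $C$;
\item[L3] $D_1^a+D_\al^a=aC$ for $a\in X_0$.
\end{enumerate}
The group $\Gamma$ is finite, since it acts faithfully on $X_0$. Define
\[
E\colon D\to C,\qquad E(u):=\omega^{-1}\cdot\frac1{|\Gamma|}\sum_{h\in\Gamma}u^h.
\]
The map $E$ is $\Gamma$-invariant and, by L2,
\begin{equation}\label{E}
E(a)=1,\qquad E(f)=\omega^{-1}f,\qquad E(fu)=fE(u)\qquad(a\in X_0,\ f\in C,\ u\in D).
\end{equation}
In particular $E(af)=f$, so $E$ is injective on $aC$.

\subsection{The product}
A fibred axet $X$ is \emph{modelled on $D$} if each block is identified with $X_0$ in such a way that
\begin{enumerate}
\item[M1] the bijections between blocks induced by $G$ come from elements of $\Gamma$;
\item[M2] each $\tau_x$ acts on the block of $x$ as the Miyamoto involution of $x$ in $D$.
\end{enumerate}
For each block $p$ take a copy $D_p\supseteq p$ of $D$, write $f_p$ for the copy of $f\in C$, and set
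\[
V=V(X,D):=\bigoplus_pD_p.
\]
By M1, $G$ acts on $V$ and maps $D_p$ isomorphically onto $D_{p^g}$, with $(f_p)^g=f_{p^g}$. We regard $E$ as defined on every $D_p$. For $f\in C$ and $u\in D_p$, the symbol $fu$ means $f_pu$.

Let $p\sim q$ and $r=p\wedge q$. We extend $\wedge$ to a bilinear map $D_p\times D_q\to D_r$ by
\[
u\wedge y:=u^{\tau_y}\quad(y\in q),\qquad u\wedge f_q:=(fE(u))_r\quad(f\in C).
\]
The space $D_q$ is the sum of $\langle q\rangle$ and $C_q$, which meet in $\K\omega_q$, and the two rules agree on $\omega_q$. Indeed, for $u\in p$ both give $\omega_r$, and for $u=f_p$ both give $f_r$. Checking on axes and on elements of $C$, we see that $\wedge$ is symmetric and $G$-equivariant, and that
\begin{equation}\label{Ewedge}
E(u\wedge v)=E(u)E(v).
\end{equation}
Keep the product of each $D_p$ and, for $u\in D_p$ and $v\in D_q$ with $p\neq q$, define
\begin{equation}\label{product}
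uv:=\begin{cases}0&\text{if }p\perp q,\\[2pt]\frac\bt2\bigl(E(v)u+E(u)v-u\wedge v\bigr)&\text{if }p\sim q.\end{cases}
\end{equation}
Then $V$ is a commutative algebra generated by $X$, and $G$ acts on it by automorphisms. Two elements of $X$ in distinct blocks generate $2B$ or $3C(\bt)$.

\subsection{The fusion law}
Fix a block $p$ and $a\in p$, and put $\tau:=\tau_a\in G$. For $q\sim p$ and $y\in D_q$ we have $a\wedge y=y^\tau$, so
\begin{equation}\label{ady}
a(y-y^\tau)=\bt(y-y^\tau),\qquad a(y+y^\tau)=\bt E(y)a.
\end{equation}
Thus $\frac\bt2E(y)$ plays the role that the scalar $\lm_a(y)$ has in a Matsuo algebra. Define a linear map $\Psi\colon V\to D_p$ by
\[
\Psi(u):=u\ \ (u\in D_p),\qquad\Psi(y):=\tfrac\bt2\,\epsilon(q)E(y)_p\ \ (y\in D_q,\ q\neq p).
\]
It commutes with $\tau$. Let $V^+$ and $D_p^+$ be the spaces of $\tau$-fixed elements. By~\eqref{ady},
\begin{equation}\label{Psi}
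aw=a\Psi(w)\qquad(w\in V^+).
\end{equation}
Hence $V^+=D_p^+\oplus U$, where $U:=V^+\cap\ker\Psi$ is annihilated by $a$. The space $U$ is spanned by the $D_q$ with $q\perp p$ and by the vectors
\[
[y]:=y+y^\tau-\bt E(y)_p\qquad(y\in D_q,\ q\sim p).
\]

\begin{lemma}\label{mixed}
We have $D_p^+U\subseteq U$ and $(aC)U=0$.
\end{lemma}
\begin{proof}
Only the vectors $[y]$ need attention. Let $u\in D_p^+$. Adding to $uy$ its image under $\tau$ and subtracting $\bt E(y)u$, we get
\[
u[y]=\tfrac\bt2(y'+y'^\tau),\qquad\text{where }y':=E(u)y-(u\wedge y)^\tau\in D_q.
\]
By~\eqref{E} and~\eqref{Ewedge}, $E(y')=0$. So $u[y]=\frac\bt2[y']\in U$.

Now let $u=fa$ with $f\in C$, so that $E(u)=f$. If $y\in q$, then $u\wedge y=f\,a^{\tau_y}=(fy)^\tau$. If $y=g_q$ with $g\in C$, then $u\wedge y=(gf)_{p\wedge q}=(fy)^\tau$. By L1, $y'=0$ for all $y\in D_q$.
\end{proof}

\begin{lemma}\label{sameline}
Let $q\sim p$, let $y,v\in D_q$, and put $w:=y\wedge v^\tau+y^\tau\wedge v\in D_p$. Then $aw=2E(yv)a$.
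\end{lemma}
\begin{proof}
Since $w\in D_p^+$, both sides lie in $aC$, by M2 and L3. So it suffices to compare their images under $E$. The two summands of $w$ are swapped by $\tau$, so we must show that
\[
E\bigl(a(y\wedge v^\tau)\bigr)=E(yv).
\]
If $v\in q$, put $b:=v^\tau$. Then $v^{\tau_b}=a$ and $y\wedge b=y^{\tau_b}$, whence $a(y\wedge b)=(vy)^{\tau_b}$, and the equality follows. If $v=f_q$, then $y\wedge v^\tau=(fE(y))_p$, and both sides equal $fE(y)$.
\end{proof}

\begin{lemma}\label{UU}
We have $a(UU)=0$.
\end{lemma}
\begin{proof}
By~\eqref{Psi}, it is enough to show that $a\Psi(UU)=0$. If $y\in D_q$ and $v\in D_{q'}$, where $q,q'\neq p$ are distinct and do not form a line with $p$, then~\eqref{product} and~\eqref{Ewedge} give
\begin{equation}\label{Psiyv}
\Psi(yv)=\tfrac{\bt^2}4\,n(q,q')\,(E(y)E(v))_p.
\end{equation}
Suppose first that $q'\perp p$. Then $D_pv=0$, and $\Psi(yv)=0$ for every $y\in D_q$ with $q\neq p$. This follows from~\eqref{Psiyv} and Lemma~\ref{count}(1) if $q\neq q'$, and is clear if $q=q'$. Hence $\Psi(Uv)=0$.

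It remains to consider $[y][v]$, with $q\sim p$ and $q'\sim p$. Put $f:=E(y)E(v)$. By Lemma~\ref{mixed}, the products $E(y)_p[v]$ and $E(v)_p[y]$ lie in $U$. Therefore
\begin{equation}\label{modU}
\Psi([y][v])=\Psi\bigl((y+y^\tau)(v+v^\tau)\bigr)-\bt^2f_p.
\end{equation}
If $q$ and $q'$ lie on distinct lines through $p$, then~\eqref{Psiyv} and Lemma~\ref{count}(2) show that the first term on the right is $2\cdot\frac{\bt^2}4\cdot2f_p$. So $\Psi([y][v])=0$.

Otherwise, since $[v]=[v^\tau]$, we may assume $q=q'$. With $w$ as in Lemma~\ref{sameline},
\[
\Psi(yv+y^\tau v^\tau)=\bt E(yv)_p,\qquad\Psi(yv^\tau+y^\tau v)=\bt^2f_p-\tfrac\bt2w.
\]
By~\eqref{modU}, $\Psi([y][v])=\frac\bt2(2E(yv)_p-w)$, and $a$ annihilates this by Lemma~\ref{sameline}.
\end{proof}

\begin{theorem}\label{construct}
Let $X$ be a fibred axet modelled on a local algebra $D$. Then every $a\in X$ is a primitive axis of $V(X,D)$, with Miyamoto involution $\tau_a$.
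\end{theorem}
\begin{proof}
By M2 and~\eqref{ady}, $\ad_a$ acts as $\bt$ on the $(-1)$-eigenspace of $\tau$. From $V^+=D_p^+\oplus U$ we get
\[
V_1^a=\K a,\qquad V_\al^a=(D_p)_\al^a,\qquad V_0^a=(D_p)_0^a\oplus U.
\]
The fusion rules involving $\bt$ hold because $\tau$ is an automorphism. Those for two factors in $D_p$ hold because $a$ is an axis of $D_p$. Finally $UV_\al^a=0$ and $U(D_p)_0^a\subseteq U$ by L3 and Lemma~\ref{mixed}, and $UU\subseteq V_0^a$ by Lemma~\ref{UU}.
\end{proof}

\section{Four local algebras}\label{local}

We define local algebras $D^{(m)}$ over $\K$, with $|X_0|=m$, for $1\leq m\leq4$. For $m\leq3$ the group $\Gamma$ is the symmetric group on $X_0$, so every fibred axet of type $m$ is modelled on $D^{(m)}$. In the formulas below $p\sim q$, $r=p\wedge q$ and $x\in p$.

\subsection*{The case $m=1$}
Take $D^{(1)}:=\K$. Then $V(X,D^{(1)})$ is the Matsuo algebra with parameter $\bt$.

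\subsection*{The case $m=2$}
Take $D^{(2)}:=3C(\al)$ and $X_0:=\{a_0,a_1\}$, and put $z:=a_2$. The Miyamoto involutions of $D^{(2)}$ are trivial. We have
\[
1=\frac{a_0+a_1+z}{1+\al},\qquad C=\K z\oplus\K(1-z),\qquad\omega=\tfrac\al2z+\tfrac{1+\al}2(1-z).
\]
So L1 and L2 hold, and $E(z)=\frac2\al z$. Since $a_0C=\langle a_0,a_1-z\rangle$, L3 holds too. If $p=\{x,x'\}$, then~\eqref{product} reads
\begin{equation}\label{m2}
xz_q=\tfrac\bt2(x-x'+z_p+z_q-z_r),\qquad z_pz_q=\tfrac\bt\al(z_p+z_q-z_r).
\end{equation}

\subsection*{The case $m=3$}
Take $D^{(3)}:=3A$ and $X_0:=\{a_0,a_1,a_2\}$, and put $\sigma:=3\omega$. Here $1=z/\kappa$, and $C=\langle1,\sigma\rangle$ is associative. By~\eqref{3A},
\[
a_0\sigma=(1+\al+\bt)a_0+\al(a_1+a_2)+2z,\qquad\sigma^2=(1+3\al+\bt)\sigma+6z.
\]
The first equation shows that $a_0C$ has dimension $2$. Since $C$ is fixed by $\tau_{a_0}$, this gives L3. The second shows that $\omega$ is invertible and that $E(z)=\frac12(\sigma-(1+3\al+\bt)1)$. With $f:=\kappa\sigma-(1+3\al+\bt)z$, we obtain
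\begin{equation}\label{m3}
xz_q=\tfrac\bt2(z_p+z_q-z_r)+\tfrac{\al\bt}4(\sigma_p-3x),\qquad z_pz_q=\tfrac\bt4(f_p+f_q-f_r).
\end{equation}

\subsection*{The case $m=4$}
Let $D^{(4)}$ be the Matsuo algebra of $S_4$ with parameter $\al$. Its basis consists of the six transpositions; two commuting ones generate $2B$ and two non-commuting ones generate $3C(\al)$. They are primitive axes without the eigenvalue $\bt$~\cite{HRS}. Put
\[
X_0:=\{(12),(23),(34),(14)\},\qquad z:=(13),\qquad z':=(24).
\]
Let $\Gamma:=\langle(13),(24)\rangle$ act by conjugation. It is regular on $X_0$, and
\[
1=\frac{4\omega+z+z'}{1+2\al},\qquad C=\K z\oplus\K z'\oplus\K(1-z-z'),
\]
\[
\omega=\tfrac\al2(z+z')+\tfrac{1+2\al}4(1-z-z').
\]
So L1 and L2 hold, with $E(z)=\frac2\al z$ and $E(z')=\frac2\al z'$. For $a=(12)$, the space $aC$ is spanned by $a$, $(13)-(23)$ and $(24)-(14)$, which gives L3. Formulas~\eqref{m2} hold for $z$, with $x'$ the conjugate of $x$ by $(13)$, and likewise for $z'$. Moreover $z_pz'_q=0$. By Lemma~\ref{roots}, $X(\Phi,\Gamma)$ is modelled on $D^{(4)}$.

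\begin{proposition}\label{allfields}
Let $\F$, $\al$ and $\bt$ be as in Theorem~\ref{main}, with $\al\neq\frac12$ if $m=3$, and let $X$ be modelled on $D^{(m)}$. Then the multiplication table of $V(X,D^{(m)})$, in the basis formed by $X$ and the vectors $z_p$ and $z'_p$ that are defined, gives a primitive axial algebra $V_m(X)$ of Monster type $(\al,\bt)$ over $\F$. It is generated by $X$, and the Miyamoto involution of $x\in X$ is $\tau_x$.
\end{proposition}
\begin{proof}
Let $R$ be obtained from the polynomial ring $\Z[\al,\bt]$ by inverting $2$, the differences of $0,1,\al,\bt$ and, if $m=3$, also $2\al-1$. By~\eqref{m2} and~\eqref{m3}, the structure constants lie in $R$. Now apply Theorem~\ref{construct} and Lemma~\ref{special}. Each $z_p$ or $z'_p$ occurs with an invertible coefficient, together with axes only, in a product of two axes of $p$. So $X$ generates.
\end{proof}

Note that $D^{(m)}$ may lose its identity element, or $\omega$ its inverse, under specialisation. This does no harm, since neither appears in the final multiplication table.

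\section{The generic case}\label{generic}

\begin{lemma}\label{simple}
Let $X$ be a connected fibred axet of type $m\in\{1,2,3\}$. Then $V_m(X)$ is simple over $\K$.
\end{lemma}
\begin{proof}
Let $I$ be a proper ideal. It is $G$-invariant, so it contains no axis. Since $D^{(m)}$ is simple, $I\cap D_p=0$ for every block $p$. Let $w=\sum w_q\in I$, with $w_q\in D_q$, and put $f^{(q)}:=E(w_q)$. For $a\in p$, Equation~\eqref{Psi} shows that $a(w+w^{\tau_a})$ lies in $I\cap D_p$. Therefore
\begin{equation}\label{ideal}
a\Bigl(w_p+w_p^{\tau_a}+\bt\sum_{q\sim p}(f^{(q)})_p\Bigr)=0.
\end{equation}
Applying $E$ and averaging over $a\in p$, we get
\[
2\omega f^{(p)}+\bt\sum_{q\sim p}f^{(q)}=0.
\]
As $p$ runs through the finite support of $w$, this is a square linear system for the $f^{(p)}$. Its determinant is a polynomial in $\bt$ over $\Q(\al)$. At $\bt=0$ it is a power of the determinant of multiplication by $2\omega$ on $C$. The latter is $2$, $\al(1+\al)$ or $-\frac83\kappa$, according as $m=1$, $2$ or $3$, and it does not vanish at $\bt=0$. So every $f^{(p)}$ is zero.

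By L1 and~\eqref{E}, $E(w_p)=0$ means that $w_p=\sum_{x\in p}c_xx$ with $\sum c_x=0$. If $m=1$ we are done. Otherwise~\eqref{ideal} gives $0=\lm_a(w_p)=(1-\lm)c_a$ for every $a\in p$, where $\lm=\frac\al2$ or $\lm=\nu$. Hence $w=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $X:=X(\Phi,\Z/m\Z)$ and $V_m(\Phi):=V_m(X)$. By Lemma~\ref{roots}, $X$ is connected of type $m$ and is the closure of $n+1$ of its elements. By Proposition~\ref{allfields}, we obtain an algebra of the stated dimension. An axis $a\in p$ has an $\al$-eigenvector in $D_p$, and it has the $\bt$-eigenvector $y-y^{\tau_a}$ for $y\in q\sim p$. Assertion (1) is Lemma~\ref{simple}.

For (2), let $I$ be the sum of all ideals of $V_2(\Phi)$ that contain no axis. Each of them lies in the kernel of every $\lm_a$, hence so does $I$. Since $X$ is connected, $V_2(\Phi)/I$ is simple. Let $p=\{a,a'\}$ and $q=\{y,y'\}\sim p$. Then
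\[
\lm_{a'}(a'-z_p)=1-\tfrac\al2\neq0,\qquad\lm_{y'}(y-y^{\tau_a})=\tfrac{\al-\bt}2\neq0,
\]
so both eigenvectors survive in the quotient. Finally, $\Phi$ has at least $n/2$ pairwise orthogonal simple roots. Axes chosen from their blocks satisfy $\lm_a(b)=0$ for $a\neq b$, so they are linearly independent modulo $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{class}]
In $V_m(X)$, with $m\in\{2,3\}$, the exceptional sets are the blocks, and $V_1(X)$ has none. So these algebras satisfy the hypothesis, and they are simple by Lemma~\ref{simple}.

Conversely, let $W$ be an algebra as in the statement, with set of axes $X$ and Miyamoto group $G$. If there is no exceptional set, take the singletons as blocks and put $m:=1$. Otherwise, by transitivity, the exceptional sets partition $X$ and have a common size $m\in\{2,3\}$, and we take them as blocks.

\medskip
{\bf Claim 1.} {\it $X$ is a fibred axet of type $m$.}
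\medskip

Let $b$ be an axis outside the block $p$, and suppose that $\tau_b$ fixes an element of $p$. Then $\tau_b$ stabilises $p$. If it moved some $a\in p$, then $a$ and $a^{\tau_b}$ would be collinear elements of $p$. So $p$ would be the line through them, which contains $b$, a contradiction. Thus $b$ is collinear with all elements of $p$ or with none.

It follows that, for distinct blocks $p$ and $q$, either $p\perp q$, or all $x\in p$ and $y\in q$ are collinear. In the second case the blocks $q^{\tau_x}$ and $p^{\tau_y}$ share the element $y^{\tau_x}=x^{\tau_y}$, so they coincide. This block therefore depends on neither $x$ nor $y$. It differs from $p$ and $q$, because $\tau_x$ fixes $p$ and $\tau_y$ fixes $q$. The claim follows.

\medskip
Put $V:=V_m(X)$. Let $\varphi\colon V\to W$ be the linear map that is the identity on $X$ and maps each $D_p$ isomorphically onto the subalgebra generated by $p$. It commutes with $G$. Set
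\[
\Delta(u,v):=\varphi(u)\varphi(v)-\varphi(uv).
\]
This symmetric bilinear map vanishes on each $D_p\times D_p$. By Theorem~\ref{twogen}, it also vanishes on $X\times X$. We show that $\Delta=0$, and for this we may assume $m>1$.

\medskip
{\bf Claim 2.} {\it If $p\perp q$, then $\Delta(D_p,D_q)=0$.}
\medskip

For $y\in q$, the subalgebra $W_0^y$ contains $p$, hence it contains $\varphi(D_p)$. For $w\in\varphi(D_p)$ and $y,y'\in q$, Equation~\eqref{seress} now gives $w(yy')=y(wy')=0$. The products $yy'$ span $\varphi(D_q)$.

\medskip
Let $\{p,q,r\}$ be a line of blocks, and let $a,a'\in p$ be distinct. Modulo the span of $p$, the product $aa'$ is a nonzero multiple of $z_p$. Suppose that $u\in V_0^a$ satisfies
\begin{equation}\label{three}
\Delta(a,u)=\Delta(a',u)=\Delta(a,ua')=0.
\end{equation}
Then $\varphi(u)\in W_0^a$. Applying~\eqref{seress} in $W$ and in $V$, we get
\begin{equation}\label{transfer}
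\varphi(u)\varphi(aa')=a(\varphi(u)a')=\varphi(a(ua'))=\varphi(u(aa')).
\end{equation}

\medskip
{\bf Claim 3.} {\it $\Delta(X,V)=0$.}
\medskip

For $y\in q$, take $u:=y+y^{\tau_a}-\bt a$. Since $ua'\in\langle X\rangle+D_p$, condition~\eqref{three} holds. So~\eqref{transfer} gives
\[
\Delta(y,z_p)=-\Delta(y^{\tau_a},z_p).
\]
As $a$ runs through $p$, the axis $y^{\tau_a}$ runs through $r$. Hence $d(q,p):=\Delta(y,z_p)$ does not depend on $y\in q$, and $d(q,p)=-d(r,p)$. Moreover $\tau_y$ negates $z_p-z_r$, so $y$ multiplies this vector by $\bt$ in $V$, and its image by $\bt$ in $W$. This gives $d(q,p)=d(q,r)$. Both relations hold for every ordering of the line, so
\[
d(q,p)=d(q,r)=-d(p,r)=-d(p,q)=d(r,q)=d(r,p)=-d(q,p).
\]
Thus $d(q,p)=0$, and the claim follows with Claim 2.

\medskip
{\bf Claim 4.} {\it $\Delta(z_p,z_q)=0$.}
\medskip

Take $u:=[z_q]=z_q+z_r-\bt E(z)_p$. Condition~\eqref{three} holds by Claim 3, and~\eqref{transfer} gives $\Delta(z_q,z_p)=-\Delta(z_r,z_p)$. Using this three times,
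\[
\Delta(z_q,z_p)=-\Delta(z_r,z_p)=\Delta(z_r,z_q)=-\Delta(z_p,z_q),
\]
and the claim follows from the symmetry of $\Delta$.

\medskip
So $\varphi$ is a homomorphism. It is onto because $X$ generates $W$, and injective by Lemma~\ref{simple}.
\end{proof}

\begin{lemma}\label{twins}
In a generic algebra, two axes $a$ and $a'$ that generate $3C(\al)$ are collinear with the same axes.
\end{lemma}
\begin{proof}
Suppose that $b$ is collinear with $a$ but not with $a'$, and put $B:=\gen{a,a',b}$. The involution $\tau_{a'}$ is trivial on $B$, so $B_\bt^{a'}=0$. By the fusion law, the map $\theta$ that negates $B_\al^{a'}$ and fixes $B_1^{a'}+B_0^{a'}$ is an automorphism of $B$. It commutes with $\tau_a$, which fixes $a'$. So $\hat a:=a^\theta$ is a primitive axis of $B$ with the same Miyamoto involution as $a$. In particular $\tau_{\hat a}$ moves $b$, and Theorem~\ref{twogen} gives
\[
\hat a^{\tau_b}=b^{\tau_{\hat a}}=b^{\tau_a}=a^{\tau_b}.
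\]
Thus $\hat a=a$. This is impossible, since $\theta$ swaps $a$ with the third axis of $\gen{a,a'}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{no3A}]
We may assume $|X|>1$. Since $X$ is connected, every axis is then collinear with some other axis. Distinct axes have distinct Miyamoto involutions: if $\tau_a=\tau_{a'}$ moves $b$, then $a^{\tau_b}=b^{\tau_a}=b^{\tau_{a'}}=a'^{\tau_b}$. So, by Lemma~\ref{twins} and the hypothesis, each axis lies in at most one exceptional set, and that set is a pair. Now apply Theorem~\ref{class}.
\end{proof}

\medskip
\noindent{\bf Question.} {\it For which $n$ is there a generic algebra whose axes are the transpositions of $S_n$ and all of whose lines have type $3A$?}

\section{Proof of Theorem~\ref{GK}}\label{growth}

If $V$ is generated by a finite dimensional subspace $B$, let $B^{(k)}$ be the span of the products of at most $k$ elements of $B$. The Gelfand--Kirillov dimension of $V$ is
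\[
\limsup_{k\to\infty}\frac{\log\dim B^{(k)}}{\log k},
\]
and it does not depend on $B$.

Let $X:=X(A_2,\Z/2\Z\times\Z/2\Z)$, and let $B:=V_4(X)$ over $\F$. The set $X$ has twelve elements, in three blocks that we label by $\Z/3\Z$. A basis of $B$ consists of $X$ and the six vectors $z_p$, $z'_p$. Each $\tau_x$ induces a transposition of the blocks. So the sign of the action on blocks is a character $\chi$ of $G$ with $\chi(\tau_x)=-1$ for all $x\in X$.

Let $S$ be a vector space with a vector $s_0$ and two endomorphisms $P$ and $P'$. Make $V:=B\oplus S$ into a commutative algebra by setting
\[
SS=0,\qquad xv=\bt v,\qquad z_pv=Pv,\qquad z'_pv=P'v\qquad(x\in X,\ v\in S),
\]
\[
z_pz'_{p+1}=s_0,\qquad z_pz'_{p-1}=-s_0,
\]
and keeping all other products of basis vectors of $B$. Recall that $z_pz'_q=0$ in $B$.

\begin{lemma}\label{extension}
Every $a\in X$ is a primitive axis of $V$, and its Miyamoto involution acts on $X$ as $\tau_a$.
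\end{lemma}
\begin{proof}
Let $G$ act on $B$ as before and on $S$ through $\chi$. An even permutation of the blocks preserves their cyclic order and an odd one reverses it. So $G$ acts on $V$ by automorphisms.

The map $\ad_a$ is unchanged on $B$ and acts as $\bt$ on $S$. Hence $V_\bt^a=B_\bt^a\oplus S$ is the $(-1)$-eigenspace of $\tau_a$, and $V_\mu^a=B_\mu^a$ for $\mu=1,0,\al$. The fusion rules involving $\bt$ hold because $\tau_a$ is an automorphism. The product of two $\tau_a$-fixed elements is $\tau_a$-fixed, so it has no component in $S$ and equals their product in $B$. This gives the remaining rules.
\end{proof}

We now use the standard fact that cyclic modules over a free algebra can grow at any polynomial rate. Suppose $s<\infty$, and define
\[
n_0:=1,\qquad n_k:=\min\{2n_{k-1},\lfloor k^{s-1}\rfloor\}\quad(k\geq1).
\]
Then $1\leq n_k\leq2n_{k-1}$, and $n_k=\lfloor k^{s-1}\rfloor$ for all large $k$. If $s=\infty$, put $n_k:=2^k$. Let $S=\bigoplus_{k\geq0}S_k$, with $\dim S_k=n_k$ and $S_0=\F s_0$. Choose $P$ and $P'$ so that $PS_k+P'S_k=S_{k+1}$ for every $k$.

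The subalgebra generated by $X$ contains each $z_p$ and $z'_p$, since products inside a block are unchanged. So it contains $s_0$, and then all of $S$. By Lemmas~\ref{roots} and~\ref{extension}, $X$ is closed and connected, and four of its elements generate $V$. By induction on $k$,
\[
B^{(k)}=B\oplus S_0\oplus\dots\oplus S_{k-2}\qquad(k\geq2).
\]
Hence $\dim B^{(k)}=18+n_0+\dots+n_{k-2}$. For $s<\infty$ this lies between two positive constant multiples of $k^s$, and for $s=\infty$ it grows exponentially. So $V$ has Gelfand--Kirillov dimension $s$. \hfill$\square$

\begin{remark}
In all these algebras two axes generate the same subalgebra as they do in $B$, and every axis lies in exactly two pairs of type $3C(\al)$. Taking $\F=\K$, we see that ``at most one'' cannot be replaced by ``at most two'' in Theorem~\ref{class}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CL} H.-Y. Chen and C. H. Lam, An explicit Majorana representation of the group $3^2{:}2$ of $3C$-pure type, Pacific J. Math. 271 (2014).

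\bibitem{CH} H. Cuypers and J. I. Hall, The $3$-transposition groups with trivial center, J. Algebra 178 (1995).

\bibitem{DLMN} C. Dong, H. Li, G. Mason and S. P. Norton, Associative subalgebras of the Griess algebra and related topics, in: The Monster and Lie algebras, de Gruyter, 1998.

\bibitem{FMMT} C. Franchi, M. Mainardis, J. McInroy and M. Turner, The classification of the $2$-generated primitive axial algebras of Monster type, preprint.

\bibitem{FMS} C. Franchi, M. Mainardis and S. Shpectorov, $2$-generated axial algebras of Monster type, arXiv preprint, first version January 2021.

\bibitem{HW} C. Franchi, M. Mainardis and S. Shpectorov, An infinite-dimensional $2$-generated primitive axial algebra of Monster type, Ann. Mat. Pura Appl. 201 (2022).

\bibitem{double} A. Galt, V. Joshi, A. Mamontov, S. Shpectorov and A. Staroletov, Double axes and subalgebras of Monster type in Matsuo algebras, Comm. Algebra 49 (2021).

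\bibitem{GS} I. Gorshkov and S. Shpectorov, Axial algebras: questions and conjectures, arXiv:2606.30048.

\bibitem{HRS} J. I. Hall, F. Rehren and S. Shpectorov, Primitive axial algebras of Jordan type, J. Algebra 437 (2015).

\bibitem{IPSS} A. A. Ivanov, D. V. Pasechnik, \'A. Seress and S. Shpectorov, Majorana representations of the symmetric group of degree $4$, J. Algebra 324 (2010).

\bibitem{MM} J. McInroy and A. W. Mir, A guide to the $2$-generated axial algebras of Monster type, arXiv:2512.24987.

\bibitem{expansion} J. McInroy and S. Shpectorov, An expansion algorithm for constructing axial algebras, J. Algebra 550 (2020).

\bibitem{split} J. McInroy and S. Shpectorov, Split spin factor algebras, J. Algebra 595 (2022).

\bibitem{axet} J. McInroy and S. Shpectorov, From forbidden configurations to a classification of some axial algebras of Monster type, J. Algebra 627 (2023).

\bibitem{MS} J. McInroy and S. Shpectorov, Axial algebras of Jordan and Monster type, arXiv:2209.08043.

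\bibitem{R} F. Rehren, Generalised dihedral subalgebras from the Monster, Trans. Amer. Math. Soc. 369 (2017).

\end{thebibliography}

\end{document}
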